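\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hloc}{H^1_{\mathrm{loc}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{On the Grunwald--Wang problem for torsion points on elliptic curves and $\GL_2$-type varieties}
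\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a number field. We determine all elliptic curves over $k$ and all integers $q$ for which the local-global divisibility by $q$ fails for a torsion point. The obstruction has order at most $2$, and it vanishes for all curves and all $q$ if and only if $\sqrt{-1}\in k$. Over $\Q$ the exceptions form one explicit family. This completes a theorem of Gillibert and Ranieri, who treated odd $q$.

For $\GL_2$-type varieties with real multiplication, we prove that the local-global divisibility by the powers of a prime $p$ holds for the torsion points of all such varieties over $k$ for which $p$ is good if and only if $\zeta_p\notin k$. No hypothesis on the splitting of $p$ is needed.
\end{abstract}

\section{Introduction}

Fix a number field $k$, a commutative algebraic group $\A$ over $k$ and a positive integer $q$. We call $P\in\A(k)$ \emph{locally divisible} by $q$ if $P\in q\A(k_v)$ for almost all places $v$ of $k$. The local-global divisibility problem is the following.

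\medskip\noindent{\sc Problem}: \emph{Does every point of $\A(k)$ that is locally divisible by $q$ belong to $q\A(k)$?}

\medskip
For $\A=\mathbb G_m$ the Grunwald--Wang theorem \cite[Chapter X]{AT} gives a complete answer. It is positive outside an explicit special case, in which the obstruction has order $2$. For general $\A$, Dvornicich and Zannier \cite{DZ} use the first local cohomology group. If a finite group $\Gamma$ acts on a module $V$, then $\Hloc(\Gamma,V)$ consists of the classes of the cocycles $Z$ with $Z_\gamma\in(\gamma-1)V$ for each $\gamma\in\Gamma$. They show that the answer is positive when $\Hloc(\Gal(k(\A[q])/k),\A[q])=0$.

For elliptic curves, Paladino, Ranieri and Viada \cite{PRV} obtained a positive answer for the powers of any prime that is large in terms of $[k:\Q]$. Further criteria for $p\geq5$ are given in \cite{AP}. Over $\Q$ there are counterexamples for powers of $2$, given by points of infinite order \cite{DZ2,C}. See \cite{DP} for a survey.

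This paper is about torsion points. Gillibert and Ranieri \cite[Theorem 2]{GR} proved that for odd $p$ the local-global divisibility by every power of $p$ holds for the torsion points of every elliptic curve. They also found a counterexample for $q=8$, over a number field cut out of a division field. Our first result decides the question for every curve, every field and every $q$.

To state it, suppose that $i=\sqrt{-1}\notin k$ and put $K=k(i)$. As in the Grunwald--Wang theorem, let $t\geq2$ be the largest integer such that $\zeta_{2^t}+\zeta_{2^t}^{-1}\in k$. For an elliptic curve $\E/k$, let $2^m$ be the exponent of $\E(k)[2^\infty]$ and write
\[
\E(K)[2^\infty]\simeq\Z/2^s\Z\times\Z/2^M\Z,\qquad s\leq M.
\]
We say that $\E/k$ is {\bf special} if $i\notin k$, if $1\leq s<m<M$, and if one of the following holds.
\begin{itemize}
\item[(I)] $s<t$ and $\E[2]\not\subseteq\E(k)$.
\item[(II)] $s=t$, the Galois module $\E[2^{t+1}]$ is the direct sum of a constant cyclic group and a submodule $\mu\simeq\mu_{2^{t+1}}$, and some $D\in\E(K)$ of order $2^{m+1}$ satisfies $\overline D-D\in\mu$. Here the bar is the conjugation of $K/k$.
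\end{itemize}

\begin{thm}\label{main}
Let $\E$ be an elliptic curve over a number field $k$, let $q$ be a positive integer and let $2^n$ be the largest power of $2$ dividing $q$. The local-global divisibility by $q$ fails for some torsion point of $\E(k)$ if and only if $\E$ is special and
\[
\begin{cases}
s<n\leq\min(M-1,t)&\text{if $\E$ is of type {\rm(I)} and $m=s+1$,}\\
s<n\leq m&\text{otherwise.}
\end{cases}
\]
In that case $q\E(k)_{\rm tors}$ has index $2$ in the group of torsion points that are locally divisible by $q$.
\end{thm}

The example of \cite{GR} is of type (II). Curves of type (I) exist over every number field that does not contain $i$, and we obtain the following consequences.

\begin{cor}\label{corfields}
The local-global divisibility by every integer holds for the torsion points of every elliptic curve over $k$ if and only if $i\in k$. If $i\notin k$, it fails for $q=4$ on curves with infinitely many distinct $j$-invariants, but only finitely many curves over $k$, up to isomorphism, admit a torsion counterexample with $8\mid q$.
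\end{cor}

\begin{cor}\label{corQ}
Let $\E$ be an elliptic curve over $\Q$. The local-global divisibility by $q$ fails for some torsion point of $\E(\Q)$ if and only if $q\equiv4\pmod 8$ and $\E$ is isomorphic to
\[
\E_c:\quad y^2=x^3+2(16c^8-24c^4+1)x^2+(4c^4+1)^4x
\]
for some $c\in\Q^*$. Moreover, on any elliptic curve over $\Q$, a torsion point that is locally divisible by $q$ and is also divisible by $q$ over $\Q_2$ is divisible by $q$ over $\Q$.
\end{cor}

For instance, the point $(0,0)$ on $y^2=x^3-14x^2+625x$ is locally divisible by $4$, but it is not divisible by $4$ over $\Q$.

Now let $\A/k$ be an abelian variety of $\GL_2$-type, so that $\End_k(\A)\otimes\Q$ contains a number field $E$ of degree $\dim\A$. We regard $E$ as part of the data, and we say that $\A$ has \emph{real multiplication} if $E$ is totally real. A prime $p$ is {\bf good} if it does not divide $[\OO_E:E\cap\End_k(\A)]$. In \cite[Theorem 3]{GR} the result on elliptic curves is extended to the good odd primes that split completely in $E$. The later paper \cite{GR2} studies arbitrary points for good primes $p\geq3\dim\A+1$ that are unramified in $E$ and satisfy $k\cap\Q(\zeta_p)=\Q$. For torsion points, we replace the splitting hypothesis by a mild condition on $k$.

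\begin{thm}\label{gl2}
Let $\A$ be a $\GL_2$-type variety over $k$ and let $p$ be a good prime. The local-global divisibility by every power of $p$ holds for the torsion points of $\A(k)$ in each of the following cases:
\begin{itemize}
\item[(a)] $E$ is totally real and $\zeta_p\notin k$;
\item[(b)] $p$ is odd and $k$ has a real place;
\item[(c)] $E$ is totally real, $p=2$ splits completely in $E$, and $i\in k$.
\end{itemize}
\end{thm}

In particular, over $\Q$ the principle holds at every good odd prime, whether it is split, inert or ramified. The condition in (a) is optimal for each pair $(k,p)$.

\begin{thm}\label{converse}
Let $p$ be a prime and let $k$ be any number field containing $\zeta_p$. There is an abelian variety $\A/k$ with real multiplication and $\OO_E\subseteq\End_k(\A)$ on which the local-global divisibility by $p$ fails for a torsion point.
\end{thm}

Counterexamples at large inert primes on surfaces are given in \cite[Proposition 20]{GR}, and \cite[Remark 21]{GR} asks what happens at ramified primes and at bad primes. The next result, together with Theorem \ref{gl2}, answers these questions.

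\begin{pro}\label{sharp}
\begin{itemize}
\item[(a)] Let $E$ be any number field and let $p$ be any prime that does not split completely in $E$. Over some number field there is a $\GL_2$-type variety with multiplication by $\OO_E$ on which the local-global divisibility by $p$ fails for a torsion point.
\item[(b)] Let $p$ be any odd prime. Over some number field with a real place there is an abelian surface with real multiplication by $\Q(\sqrt5)$ on which the local-global divisibility by $p$ fails for a torsion point. Thus the goodness of $p$ cannot be omitted from Theorem \ref{gl2}.
\end{itemize}
\end{pro}

Finally, we extend \cite[Corollary 4]{GR}, which excludes $2$ and the primes dividing the discriminant of the order.

\begin{cor}\label{corQM}
Let $\A/k$ be an abelian surface such that $\End_k(\A)$ is an order $\Lambda$ in an indefinite quaternion algebra over $\Q$ of discriminant $\Delta$. Let $p$ be a prime at which $\Lambda$ is maximal or Eichler. If $p=2$, assume that $2\mid\Delta$ or $i\in k$. Then the local-global divisibility by every power of $p$ holds for the torsion points of $\A(k)$.
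\end{cor}

The paper is organized as follows. Section \ref{prelim} reduces the problem to groups of matrices with a fixed vector, following \cite{GR}. Section \ref{cohom} proves the vanishing results that we need for such groups. Theorem \ref{main} and its corollaries are proved in Section \ref{ell}. Section \ref{secgl2} contains the proofs of Theorems \ref{gl2} and \ref{converse} and of Proposition \ref{sharp}, and Section \ref{secQM} that of Corollary \ref{corQM}.

\section{Preliminary results}\label{prelim}

We write $G_k$ for the absolute Galois group of $k$ and $\chi$ for the $p$-adic cyclotomic character. Over any field, a torsion point of an abelian variety is divisible by $q$ if and only if, for every $p$, its $p$-primary component is divisible by the $p$-part of $q$. So it is enough to consider $q=p^n$ and points of $p$-power order.

\begin{lem}\label{cheb}
Let $\A/k$ be an abelian variety and let $W=\A[p^\infty]$. A point $P\in W^{G_k}$ is locally divisible by $p^n$ if and only if $P\in p^nW^g$ for every $g\in G_k$. It lies in $p^n\A(k)$ if and only if $P\in p^nW^{G_k}$.
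\end{lem}

\begin{proof}
The solutions of $p^nD=P$ form a finite $G_k$-stable subset of $W$. At a finite place $v$ where this set is unramified, there is a solution over $k_v$ if and only if a Frobenius element at $v$ fixes a solution. The first assertion follows from the Chebotarev density theorem, and the second is clear.
\end{proof}

Let $\OO$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\pi$. Let $T$ be a free $\OO$-module of rank $2$ with an $\OO$-linear action of a group $G$, and put $W=T[1/p]/T$. A \emph{counterexample for $\pi^n$} is an element $P\in W^G$ that lies in $\pi^nW^g$ for every $g\in G$, but not in $\pi^nW^G$. We say that $n$ is \emph{minimal} if $P\in\pi^{n-1}W^G$. Given a counterexample, we can always decrease $n$ until it is minimal. The next lemma is the argument of \cite[Lemma 6]{GR} and \cite[Proposition 2.1]{DZ}, with $\pi$ in place of $p$.

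\begin{lem}\label{minimal}
Let $P$ be a counterexample for $\pi^n$, with $n$ minimal, and let $\Gamma$ be the image of $G$ in $\mathrm{Aut}(W[\pi^n])$. Then $W[\pi^n]$ has an $\OO/\pi^n$-basis $(e_1,e_2)$ with $e_1\in W^G$, and $\Hloc(\Gamma,W[\pi^n])\neq0$.
\end{lem}

\begin{proof}
Write $P=\pi^{n-1}Q$ with $Q\in W^G$. As $P\neq0$, some multiple $e_1$ of $Q$ has annihilator $\pi^n\OO$, and so it is part of a basis.

Choose $D\in W$ with $\pi^nD=P$ and put $Z_g=(g-1)D$. If $D_g\in W^g$ and $\pi^nD_g=P$, then $Z_g=(g-1)(D-D_g)\in(g-1)W[\pi^n]$. Hence $Z$ factors through $\Gamma$ and defines a class in $\Hloc$. If $Z$ were the coboundary of $Y\in W[\pi^n]$, we would have $D-Y\in W^G$ and $P\in\pi^nW^G$.
\end{proof}

\section{Vanishing of the first local cohomology group}\label{cohom}

For odd $p$, part (b) below is the main case of \cite[Proposition 7]{GR}; our proof also covers $p=2$. The separation of diagonal and unipotent matrices in part (a) is an idea used over $\Z/p^n\Z$ in \cite{PRV}.

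\begin{pro}\label{vanish}
Let $R=\OO/\pi^n$ and let $\Gamma\leq\GL_2(R)$ consist of matrices of the form $\mat1b0d$. Then $\Hloc(\Gamma,R^2)=0$ in each of the following cases:
\begin{itemize}
\item[(a)] some element of $\Gamma$ has determinant $\not\equiv1\pmod\pi$;
\item[(b)] $\OO=\Z_p$ and $\det\Gamma\subseteq1+2pR$.
\end{itemize}
\end{pro}

\begin{proof}
Write $\sigma_b=\mat1b01$ and let $U=\{b\in R:\sigma_b\in\Gamma\}$. Let $Z$ represent a class in $\Hloc(\Gamma,R^2)$. The local conditions give
\begin{equation}\label{axes}
Z_{\sigma_b}\in Re_1\quad(b\in U),\qquad Z_h\in Re_2\quad(h\in\Gamma\text{ diagonal}).
\end{equation}
Since $\Gamma$ fixes $e_1$, the map $b\mapsto Z_{\sigma_b}$ is additive.

(a) After changing $e_2$, we may assume that $\Gamma$ contains $\tau=\mat100\omega$ with $\omega-1\in R^*$. After subtracting a coboundary, we may assume that $Z_\tau=0$. We have $\tau\sigma_b\tau^{-1}=\sigma_{b/\omega}$. So multiplication by the unit $\omega^{-1}-1$ preserves the finite group $U$, and hence permutes it. Moreover $Z_{\sigma_{b/\omega}}=\tau Z_{\sigma_b}=Z_{\sigma_b}$. It follows that $Z_{\sigma_b}=0$ for all $b\in(\omega^{-1}-1)U=U$.

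If $g=\mat1b0d\in\Gamma$, then $g^{-1}\tau g\tau^{-1}=\sigma_{(\omega^{-1}-1)b}$, so $b\in U$. Thus $g=h\sigma_b$ with $h\in\Gamma$ diagonal. Since $h$ commutes with $\tau$, we have $\tau Z_h=Z_h$, that is, $Z_h\in Re_1$. By \eqref{axes}, $Z_h=0$. Therefore $Z=0$.

(b) The groups $U$ and $1+2pR$ are cyclic. So $U=uR$ and $\Gamma=\langle\sigma_u,\delta\rangle$ for some $u\in R$ and some $\delta=\mat1b0d$. If $h\in\Gamma$ is diagonal and $u'\in U$, then $Z_{h\sigma_{u'}}=Z_h+Z_{\sigma_{u'}}$, and by \eqref{axes} this vanishes only if both terms do.

If $b\in U$, we may take $\delta$ diagonal. We subtract a coboundary so that $Z_{\delta\sigma_u}=0$. Then $Z_\delta=Z_{\sigma_u}=0$.

If $b\notin U$, then $u\in bR$. We subtract a coboundary so that $Z_\delta=0$. The upper right entry of $\delta^j$ is $b(1+d+\dots+d^{j-1})$. Since $d\in1+2pR$, the sum in parentheses is $j$ times a unit. So we can choose $j$ such that this entry $u'$ generates $U$. Then $\delta^j=h\sigma_{u'}$ with $h\in\Gamma$ diagonal, and $Z_{\delta^j}=0$ gives $Z_{\sigma_{u'}}=0$. Again $Z=0$.
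\end{proof}

\begin{cor}\label{local}
With the notation of Section \ref{prelim}, $W$ contains no counterexample for any power of $\pi$ in each of the following cases:
\begin{itemize}
\item[(a)] the determinant of $G$ on $T$ is nontrivial modulo $\pi$;
\item[(b)] $\OO=\Z_p$ and $p$ is odd;
\item[(c)] $\OO=\Z_2$ and the determinant is trivial modulo $4$.
\end{itemize}
\end{cor}

\begin{proof}
In each case the group $\Gamma$ of Lemma \ref{minimal} would satisfy one of the hypotheses of Proposition \ref{vanish}.
\end{proof}

\section{The case of elliptic curves}\label{ell}

The determinant of $T_p(\E)$ is $\chi$. By Corollary \ref{local}, there is no counterexample when $p$ is odd, nor when $p=2$ and $i\in k$. So until the end of the proof of Theorem \ref{main} we take $p=2$ and $i\notin k$. Put
\[
W=\E[2^\infty],\qquad G=G_k,\qquad G^-=G_k\setminus G_K,\qquad B=W^{G_K}.
\]
The set $G^-$ generates $G$, and all its elements act on $B$ as the same involution $\delta$. For $j\geq1$ we have $j\leq t$ if and only if $\chi$ takes only the values $\pm1$ modulo $2^j$. Since $\chi\equiv-1\pmod4$ on $G^-$, we get
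\begin{equation}\label{val}
v_2(\chi(g)-1)=1\quad(g\in G^-),\qquad \min_{g\in G^-}v_2(\chi(g)+1)=t.
\end{equation}
Let $S_n$ be the group of the points of $W^G$ that are locally divisible by $2^n$. Corollary \ref{local}(c), applied to $G_K$, gives
\begin{equation}\label{Sn}
S_n=W^G\cap2^nB\cap\bigcap_{g\in G^-}2^nW^g.
\end{equation}
Note that $2^nB$ is cyclic for $n\geq s$.

\begin{pro}\label{necessary}
If $S_n\neq2^nW^G$, then $n>s$ and $\E$ is special.
\end{pro}

\begin{proof}
Let $P$ be a counterexample for $2^n$. We may assume that $n$ is minimal. Let $(e_1,e_2)$ be a basis of $W[2^n]$ with $e_1\in W^G$, as in Lemma \ref{minimal}. In particular $n\leq m$. By \eqref{Sn} there is $D\in B$ with $2^nD=P$. Put $z=\delta D-D$. Then $z\in B$, $z\neq0$ and $\delta z=-z$.

Let $g\in G^-$. Since $P\in2^nW^g$, we have $z=(g-1)Y_g$ for some $Y_g\in W[2^n]$, and we may take $Y_g\in\langle e_2\rangle$. The point $Y_g$ is not in $B$, for otherwise $D-Y_g\in W^G$ and $P\in2^nW^G$. Hence $s<n$ and
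\[
B[2^n]=\langle e_1\rangle\oplus\langle2^{n-s}e_2\rangle.
\]
The component of $z$ in $\langle e_2\rangle$ is $(\chi(g)-1)Y_g$. Since $z\in B$, \eqref{val} shows that $2Y_g\in B$. So $Y_g$ has order $2^{s+1}$, and the component of $z$ in $\langle e_2\rangle$ has order $2^s$. It follows that $z$ has order $2^s$ or $2^{s+1}$, and that
\begin{equation}\label{image}
(g-1)W[2^{s+1}]=\langle z\rangle\qquad\text{for every }g\in G^-.
\end{equation}
In particular $G$ acts trivially on $W[2^{s+1}]/\langle z\rangle$.

The point $P$ lies in the cyclic group $2^nB$, but not in its subgroup $2^nW^G$ of order $2^{m-n}$. It also lies in $2^{n-1}W^G$. So $P$ has order $2^{m-n+1}$ and $D$ has order $2^{m+1}$. Therefore $s<m<M$.

\medskip
{\bf The case where $z$ has order $2^{s+1}$.} By \eqref{image}, every $g\in G^-$ acts on $W[2]$ as the unique transvection with $(g-1)W[2]=\langle2^sz\rangle$. So $G_K$ acts trivially on $W[2]$, while $G$ does not. This gives $s\geq1$ and $\E[2]\not\subseteq\E(k)$. The group $\langle z\rangle$ is a direct summand of $W[2^{s+1}]$, and $G$ acts on it by $\pm1$. Taking determinants gives $\chi\equiv\pm1\pmod{2^{s+1}}$, so $s<t$. Thus (I) holds.

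\medskip
{\bf The case where $z$ has order $2^s$.} Here $s\geq1$, since $z\neq0$. Choose $w$ with $2w=z$ and put $\mu=\langle w\rangle$. This subgroup of $W[2^{s+1}]$ contains $z$, so it is $G$-stable. The component of $w$ in $\langle e_2\rangle$ has order $2^{s+1}$, and hence
\[
W[2^{s+1}]=\langle2^{n-s-1}e_1\rangle\oplus\mu.
\]
Taking determinants gives $\mu\simeq\mu_{2^{s+1}}$. Since $G$ acts on $z$ by $\pm1$, we have $s\leq t$. If $s<t$, then $G_K$ would fix $\mu$, and so all of $W[2^{s+1}]$, contrary to the definition of $s$. Thus $s=t$, and (II) holds with the point $D$ above.
\end{proof}

We now compute $S_n$ for special curves.

\begin{pro}\label{typeI}
Let $\E$ be special of type {\rm(I)} and let $n>s$. If $m\geq s+2$, then $M=m+1$ and $S_n=2^nB$. If $m=s+1$, then $S_n$ has order $2$ for $n\leq\min(M-1,t)$ and is trivial for larger $n$.
\end{pro}

\begin{proof}
Let $g\in G^-$. It acts on $W[2]\subseteq B$ as $\delta$, hence nontrivially. So $W^g$ is cyclic of order $2^{v_2(\det(g-1))}$, or is isomorphic to $\Q_2/\Z_2$ if $\det(g-1)=0$. In particular $W^G$ is cyclic of order $2^m$, and $2^m$ divides $\det(g-1)$. If $P\in W^G$ has order $2^r>1$, then
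\begin{equation}\label{detcrit}
P\in2^nW^g\iff r+n\leq v_2(\det(g-1)).
\end{equation}

An involution of a cyclic $2$-group $C$ acts on $2C$ by a sign. So $\delta$ acts on $2^{s+1}B$ by some $\eta\in\{\pm1\}$. Let $a$ be the trace of $g$ and put $u=1+\chi(g)$, so that $\det(g-1)=u-a$. Since $t$ and $m$ exceed $s$, both $u$ and $a$ are divisible by $2^{s+1}$. As $g^2=1$ on $B$, the Cayley--Hamilton theorem gives $ux=g(ax)=\eta ax$ for every $x\in B$. Hence $a\equiv\eta u\pmod{2^M}$, that is,
\begin{equation}\label{det}
\det(g-1)\equiv(1-\eta)(1+\chi(g))\pmod{2^M}.
\end{equation}

Suppose that we can take $\eta=1$. Then $2^nB\subseteq W^G$, and \eqref{Sn}, \eqref{detcrit} and \eqref{det} give $S_n=2^nB$ for all $n>s$. By Proposition \ref{necessary},
\[
2^{s+1}B=S_{s+1}\subseteq S_s=2^sW^G.
\]
Comparing orders gives $M\leq m+1$, so $M=m+1$. If $m\geq s+2$, then $\delta$ fixes a point of order $4$ in $2^sB$, so we can indeed take $\eta=1$. This proves the first assertion.

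Now let $m=s+1$. We can take $\eta=-1$: if $\eta=1$, then $M=s+2$ by the above, so $2^{s+1}B$ has order $2$ and the two signs agree on it. The group $S_n$ is contained in $S_s=2^sW^G$, which is generated by the point $P$ of order $2$ of $2^sB$. This point lies in $2^nB$ if and only if $n\leq M-1$. For such $n$, by \eqref{detcrit}, \eqref{det} and \eqref{val}, it lies in $2^nW^g$ for all $g\in G^-$ if and only if $n\leq t$.
\end{proof}

\begin{pro}\label{typeII}
Let $\E$ be special of type {\rm(II)} and let $n>s$. Then $M=m+1$ and $S_n=2^nB$.
\end{pro}

\begin{proof}
Let $\mu$ and $D$ be as in (II), and put $z=\delta D-D$. Since $s=t$, we have $\mu\cap B=2\mu$, so $z\in2\mu$. In fact $z$ generates $2\mu$. Otherwise $z=(\delta-1)Y$ for some $Y\in2\mu$, by \eqref{val}, and $D-Y$ would be a $k$-rational point of order $2^{m+1}$. So each half of $z$ differs from a generator of $\mu$ by a point of $W[2]\subseteq B$. Therefore $z\notin2B$.

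If $M\geq m+2$, then $D\in2B+W[2^t]$. Since $(\delta-1)W[2^t]=4\mu\subseteq2B$, this gives $z\in2B$, a contradiction. Hence $M=m+1$, and $2^nD$ generates $2^nB$.

The point $2^nD$ is $k$-rational, because $2^nz=0$. For $g\in G^-$ we have $(g-1)\mu=2\mu$, so $z=(g-1)Y_g$ with $Y_g\in\mu$. Then $D-Y_g\in W^g$ and $2^n(D-Y_g)=2^nD$. By \eqref{Sn}, $2^nD\in S_n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
We have already reduced to the comparison of $S_n$ with $2^nW^G$. By Proposition \ref{necessary} they are equal unless $\E$ is special and $n>s$. In that case $2^nW^G$ has order $2^{\max(m-n,0)}$, and Propositions \ref{typeI} and \ref{typeII} give the order of $S_n$. The index is $2$ in the stated range and $1$ outside it.
\end{proof}

To deduce the corollaries we use the following classical criterion \cite[Theorem 4.2]{Kn}. On an elliptic curve $y^2=(x-a_1)(x-a_2)(x-a_3)$, with the $a_j$ in a field $L$ of characteristic $0$, an $L$-point $(x,y)$ is divisible by $2$ over $L$ if and only if each $x-a_j$ is a square in $L$.

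\begin{lem}\label{family}
Let $F$ be a field of characteristic $0$ with $i\notin F$. Let $c\in F^*$ be such that neither of $\pm2(4c^4-1)$ is a square in $F$. Then $\E_c$ is an elliptic curve and $\E_c(F)[2^\infty]\simeq\Z/4\Z$. The group $\E_c(F(i))$ contains $\E_c[2]$ and a point of order $8$, but does not contain $\E_c[4]$.
\end{lem}

\begin{proof}
Put $u=2c^2+i$ and $\nu=u^2\bar u^2$. The equation of $\E_c$ is $y^2=x(x+u^4)(x+\bar u^4)$, and
\[
u^2+\bar u^2=2(4c^4-1),\qquad u^2-\bar u^2=\bigl(2c(1+i)\bigr)^2.
\]
In particular $u^4\neq\bar u^4$. So the curve is smooth, its $2$-division field is $F(i)$, and $\E_c(F)$ has a single point of order $2$. The halves of $(0,0)$ are $\pm Q_+$ and $\pm Q_-$, where
\[
Q_+=\bigl(\nu,\ \nu(u^2+\bar u^2)\bigr),\qquad Q_-=\bigl(-\nu,\ \nu(u^2-\bar u^2)\bigr).
\]
We have $u^4\pm\nu=u^2(u^2\pm\bar u^2)$, and $2(4c^4-1)$ is not a square in $F(i)$. By the criterion, $Q_-$ is divisible by $2$ over $F(i)$ and $Q_+$ is not. The first fact gives a point of order $8$. Since $Q_+$ is $F$-rational, the second gives $\E_c(F)[2^\infty]=\langle Q_+\rangle$. Finally, the $2$-torsion point $Q_+-Q_-$ is not divisible by $2$ over $F(i)$.
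\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{corfields}]
If $i\in k$, no curve is special. Suppose that $i\notin k$. By Hilbert's irreducibility theorem, infinitely many $c\in k$ satisfy the hypothesis of Lemma \ref{family}. For these $c$ the curve $\E_c$ is special of type (I), with $s=1$, $m=2$ and $M\geq3$. So Theorem \ref{main} gives a counterexample for $q=4$. The Legendre parameter $(u/\bar u)^4$ is a nonconstant function of $c$, so infinitely many $j$-invariants occur.

A counterexample with $8\mid q$ requires $M\geq4$, and so a $K$-rational point of order $16$. As $X_1(16)$ has genus $2$, Faltings' theorem leaves finitely many curves over $K$. Each of them has finitely many models over $k$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{corQ}]
No elliptic curve over a quadratic field has a group of rational points containing $\Z/2\Z\times\Z/16\Z$ \cite{Ka,KM}. So a special curve $\E/\Q$ has $(s,m,M)=(1,2,3)$ and is of type (I). The only possible value of $n$ is $2$, and the only counterexample of $2$-power order is the rational point $P$ of order $2$.

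Write $\E$ as $y^2=x(x+\alpha)(x+\bar\alpha)$ with $\alpha\in K\setminus\Q$ and $P=(0,0)$. Since $P\in4\E(K)$, we have $\alpha=\beta^2$ with $\beta\in K\setminus\Q$. Multiplying $\beta$ by an element of $\Q^*$ does not change the isomorphism class of $\E$, so we may assume that $\beta-\bar\beta=2i$. Up to sign, the halves of $P$ are
\[
Q_+=\bigl(\beta\bar\beta,\ \beta\bar\beta(\beta+\bar\beta)\bigr),\qquad Q_-=\bigl(-\beta\bar\beta,\ \beta\bar\beta(\beta-\bar\beta)\bigr),
\]
and one of them lies in $2\E(K)$. Now $\E[2]$ is a free $\F_2[\Gal(K/\Q)]$-module, so $H^1(\Gal(K/\Q),\E[2])=0$. Hence $Q_+\in2\E(K)$ would imply $Q_+\in2\E(\Q)$, contrary to $m=2$. So $Q_-\in2\E(K)$, and $\beta(\beta-\bar\beta)=(1+i)^2\beta$ is a square in $K$. Thus $\beta=(c+c'i)^2$ with $c,c'\in\Q$ and $2cc'=1$. This gives $\beta=(2c^2+i)^2/(2c)^2$ and $\E\simeq\E_c$.

Conversely, for every $c\in\Q^*$ the number $2(4c^4-1)$ has odd $2$-adic valuation. So Lemma \ref{family} applies to $F=\Q$ and to $F=\Q_2$. The first choice shows that $\E_c$ is special. The second shows that $(0,0)\notin4\E_c(\Q_2)$, which proves the last assertion.
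\end{proof}

\section{The case of $\GL_2$-type varieties}\label{secgl2}

Let $\A/k$ be of $\GL_2$-type. We have $V_p(\A)=\bigoplus_{\PP\mid p}V_\PP(\A)$, where $V_\PP(\A)$ has dimension $2$ over the completion $E_\PP$. If $p$ is good, then also $T_p(\A)=\bigoplus_{\PP\mid p}T_\PP(\A)$, where $T_\PP(\A)$ is free of rank $2$ over the ring of integers $\OO_\PP$ of $E_\PP$ \cite[Proposition 2.2.1]{Ri}.

\subsection{Proof of Theorem \ref{gl2}}

The following facts are well known (compare \cite[4.5.1]{Ri}). We recall the proof, since we do not assume that $E$ is the whole endomorphism algebra.

\begin{lem}\label{determinant}
If $E$ is totally real, the $E_\PP$-linear determinant of $V_\PP(\A)$ is $\chi$. For any $E$, a complex conjugation in $G_k$ has determinant $-1$ on $V_\PP(\A)$.
\end{lem}

\begin{proof}
Suppose that $E$ is totally real. Let $\varphi$ be a polarization of $\A$ over $k$, and let $(x_j)$ be an orthogonal basis of $E$ for the trace form, which is positive definite. Then $\sum_j\Tr(x_j^2)^{-1}x_j^\vee\varphi x_j$ is a positive rational multiple of a polarization. The tensor $\sum_j\Tr(x_j^2)^{-1}x_j\otimes x_j$ is killed by $a\otimes1-1\otimes a$ for all $a\in E$. So the associated Weil pairing satisfies $\langle ax,y\rangle=\langle x,ay\rangle$. On $V_\PP(\A)$ it is therefore the trace of a nondegenerate alternating $E_\PP$-bilinear form, which $G_k$ multiplies by $\chi$.

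At a real place, complex conjugation acts $E$-linearly on the two-dimensional $E$-vector space $H_1(\A(\mathbb C),\Q)$. Its two eigenspaces have the same dimension, because it anticommutes with the complex structure.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{gl2}]
By Lemma \ref{cheb} we may treat each summand $V_\PP(\A)/T_\PP(\A)$ of $\A[p^\infty]$ separately. In $\OO_\PP$, every power of $p$ is a unit times a power of the uniformizer. In cases (a) and (b), Lemma \ref{determinant} shows that the determinant is nontrivial modulo $\PP$, and Corollary \ref{local}(a) applies. In case (c), Corollary \ref{local}(c) applies.
\end{proof}

\subsection{Construction of counterexamples and proof of Proposition \ref{sharp}}

We obtain counterexamples from a representation over $\Z_p$ by extending the scalars and then changing the lattice. Let $\OO$ be as in Section \ref{prelim} and fix $\theta\in\OO$. For $X=(x_{ij})\in M_2(\F_p)$ define two elements of $\OO/p\OO$ by
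\[
\alpha(X)=x_{11}-\theta x_{21},\qquad\beta(X)=x_{12}+\theta(x_{11}-x_{22})-\theta^2x_{21}.
\]

\begin{lem}\label{lattice}
Let $w\geq1$, let $G$ be a subgroup of $1+p^wM_2(\Z_p)$, and let $L\subseteq M_2(\F_p)$ be the set of reductions of the matrices $(g-1)/p^w$, for $g\in G$. Assume that
\begin{itemize}
\item[(1)] $\alpha(X)$ is a multiple of $\beta(X)$ for each $X\in L$;
\item[(2)] there is no $\lambda\in\OO/p\OO$ with $\alpha(X)=\lambda\beta(X)$ for all $X\in L$.
\end{itemize}
Then the lattice $T=\{(x,y)\in\OO^2:x-\theta y\in p^w\OO\}$ is $G$-stable, and $T[1/p]/T$ contains a counterexample for divisibility by $p$.
\end{lem}

\begin{proof}
Since $p^w\OO^2\subseteq T\subseteq\OO^2$, the group $G$ preserves $T$ and acts trivially on $\OO^2/T$. We identify $\OO^2/T$ with $\OO/p^w\OO$ by $(x,y)\mapsto x-\theta y$. The lattice $T$ has the basis $p^we_1$, $f=(\theta,1)$.

Let $P$ be the class of $e_1$. The solutions of $pD=P$ are the classes of the vectors $p^{-1}(e_1-\lambda f)+ap^{w-1}e_1$ with $a,\lambda\in\OO$. For $g=1+p^wX$, the element $(g-1)D$ is the class of $p^{w-1}X(e_1-\lambda f)$, which is $p^{w-1}(\alpha(X)-\lambda\beta(X))\in\OO/p^w\OO$. So $g$ fixes $D$ if and only if $\alpha(X)\equiv\lambda\beta(X)\pmod p$. By (1) each $g$ fixes a solution, and by (2) no solution is fixed by $G$.
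\end{proof}

\begin{lem}\label{realize}
Let $\A_0/k$ be of $\GL_2$-type with field $E_0$, and let $\PP_0$ be a prime of $E_0$ with completion $\Q_p$. Let $E/E_0$ be a finite extension, let $\PP$ be a prime of $E$ above $\PP_0$, and let $T$ be a $G_k$-stable $\OO_\PP$-lattice in $V_{\PP_0}(\A_0)\otimes_{\Q_p}E_\PP$. Then there is a $\GL_2$-type variety $\A/k$ with field $E$ such that $\OO_E\subseteq\End_k(\A)$ and $T_\PP(\A)\simeq T$.
\end{lem}

\begin{proof}
Put $d=[E:E_0]$. The field $E$ embeds in $M_d(E_0)$, so $\A_0^d$ is $k$-isogenous to a variety $\A'$ with an action of $\OO_E$, and $V_\PP(\A')\simeq V_{\PP_0}(\A_0)\otimes E_\PP$. Scale $T$ so that it contains $T_\PP(\A')$. Then $T/T_\PP(\A')$ is a finite subgroup of $\A'$, stable under $G_k$ and $\OO_E$. Let $\A$ be the quotient of $\A'$ by this subgroup.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{sharp}]
(a) Choose $\PP\mid p$ with $E_\PP\neq\Q_p$, and put $\OO=\OO_\PP$. If $\PP$ is ramified, let $\theta$ be a uniformizer. Otherwise, let $\theta\in\OO$ have residue outside $\F_p$. Put
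\[
L=\left\{\mat xx0{x-y}:x,y\in\F_p\right\}.
\]
On $L$ we have $\alpha=x$ and $\beta=x+\theta y$. If $x\neq0$, then $\beta$ is a unit, so (1) holds. An identity $\alpha=\lambda\beta$ would force $\lambda=1$ and $\theta\in p\OO$, so (2) holds.

Let $\A_0/\Q$ be an elliptic curve without complex multiplication. By Serre's open image theorem \cite{Se}, its $p$-adic Galois image contains $1+p^wM_2(\Z_p)$ for some $w\geq1$. So over a suitable number field $k$ the image is the open subgroup $\{1+p^wX:X\bmod p\in L\}$. Now apply Lemmas \ref{lattice}, \ref{realize} and \ref{cheb}.

\medskip
(b) The surface $\A_0=J_0(23)$ has endomorphism ring $\Z[(1+\sqrt5)/2]$, both over $\Q$ and over $\overline\Q$. By Ribet's open image theorem \cite{Ri}, the image of $G_\Q$ in $\GL_2(\Z_p\otimes\Z[\sqrt5])$ contains all matrices of determinant $1$ that are congruent to $1$ modulo $p^N$, for some $N\geq1$. Choose the basis $(e_1,e_2)$ of the Tate module so that a complex conjugation acts as $\tau=\mat100{-1}$. Put
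\[
\varepsilon=p^N\otimes\sqrt5,\qquad R=\Z_p\oplus\Z_p\varepsilon,\qquad T=Re_1\oplus Rp^Ne_2.
\]
Then $R$ is a local ring and $\varepsilon^2\in p^2R$. In the basis $(e_1,p^Ne_2)$, the Galois image contains
\[
\tau,\qquad\sigma=\begin{pmatrix}1+\varepsilon&0\\0&(1+\varepsilon)^{-1}\end{pmatrix},\qquad\nu=\begin{pmatrix}1&0\\ \varepsilon+p&1\end{pmatrix}.
\]
The elements of $G_\Q$ that preserve $T$ and act on $T/p^2T$ through $\langle\tau,\sigma,\nu\rangle$ form an open subgroup containing a complex conjugation. Its fixed field $k$ has a real place. Let $\A$ be a surface $k$-isogenous to $\A_0$ with $T_p(\A)\simeq T$. Every $g\in G_k$ acts on $\A[p^2]=(R/p^2R)^2$ by a matrix
\[
\begin{pmatrix}1+a\varepsilon&0\\ r(\varepsilon+p)&\eta(1-a\varepsilon)\end{pmatrix},\qquad a\in\Z_p,\quad r\in R,\quad\eta=\pm1.
\]
So $P=(p\varepsilon,0)$ is $k$-rational. The solutions of $pD=P$ are the points $D=(\varepsilon+px,py)$ with $x,y\in R/pR$. Such a point is fixed by $g$ if and only if
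\[
a\varepsilon x=0\quad\text{and}\quad r\varepsilon(1+x)+\bigl(\eta(1-a\varepsilon)-1\bigr)y=0\qquad\text{in }R/pR.
\]
If $\eta=-1$, the coefficient of $y$ is a unit, and there is a solution with $x=0$. If $\eta=1$ and $p\nmid a$, take $(x,y)=(0,r/a)$. If $\eta=1$ and $p\mid a$, take $(x,y)=(-1,0)$. Thus $P$ is locally divisible by $p$. However, $\sigma$ requires $\varepsilon x=0$, while $\nu$ requires $\varepsilon(1+x)=0$. Since $\varepsilon\notin pR$, no solution is $k$-rational.
\end{proof}

\subsection{Proof of Theorem \ref{converse}}

Here the field $k$ is prescribed, so we cannot shrink the Galois image by extending it. For $p\geq5$ we use instead modular abelian varieties whose $p$-adic representation is close to a reducible one. Let
\[
\rho_0=\begin{pmatrix}\chi&\kappa\\0&1\end{pmatrix}\colon G_\Q\longrightarrow\GL_2(\Z_p),
\]
where $\kappa$ is the Kummer cocycle of the real $p$-power roots of $p$. This representation is unramified outside $p$, and complex conjugation $\iota$ acts as $\mat{-1}001$. The extension $\Q_p(p^{1/p})/\Q_p$ is not Galois, so $p$ is not a $p$-th power in $\Q_p(\mu_{p^\infty})$. Hence already a decomposition group at $p$ maps onto the group of all invertible matrices $\mat ab01$.

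The next proposition is an application of Ramakrishna's lifting method \cite{Ra}. The method was developed for reducible residual representations in \cite{HR,FKP}, and lifts that remain reducible modulo $p^N$ were constructed by Ray and Sujatha \cite{RS}. We give a proof of the precise statement that we need.

\begin{pro}\label{lift}
Let $p\geq5$ and $N\geq2$. There are an abelian variety $\A_0/\Q$ with real multiplication by a field $E_0$, a prime $\PP_0$ of $E_0$ with completion $\Q_p$, and a basis of $V_{\PP_0}(\A_0)$ in which $G_\Q$ acts by a representation $\rho\colon G_\Q\to\GL_2(\Z_p)$ with $\rho\equiv\rho_0\pmod{p^N}$.
\end{pro}

\begin{proof}
Let $F$ be the field cut out by $\rho_0$ modulo $p^N$, and put $\Gamma=\Gal(F/\Q)$. Let $\fg$ be the space of trace zero matrices over $\F_p$, on which $G_\Q$ acts by conjugation through $\bar\rho=\rho_0\bmod p$. Its only nonzero proper submodules are the space $\fn$ of strictly upper triangular matrices and the space $\fb$ of upper triangular ones. We have
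\[
\fn\simeq\F_p(1),\qquad\fb/\fn\simeq\F_p,\qquad\fg/\fb\simeq\F_p(-1).
\]
The trace form identifies the Cartier dual of $\fg$ with $\fg(1)$. Since $p\geq5$, neither $\fg$ nor $\fg(1)$ has nonzero invariants. The Sylow $p$-subgroup of $\Gamma$ is normal, with Frattini quotient $\F_p\oplus\F_p(1)$. Therefore
\begin{equation}\label{HGamma}
\dim H^1(\Gamma,\F_p(1))=1,\qquad H^1(\Gamma,\F_p(2))=0.
\end{equation}

\medskip
{\bf Local conditions.} Let $S$ consist of $p$ and a finite nonempty set of primes $\ell\equiv-1\pmod{p^N}$. Let $G_S$ be the Galois group of the maximal extension of $\Q$ unramified outside $S\cup\{\infty\}$. For $v\in S$ let $G_v=G_{\Q_v}$. Let $\lambda_p$ be the trivial character of $G_p$, and let $\lambda_\ell$ be the unramified quadratic character of $G_\ell$. Call a representation of $G_v$ over $\Z/p^j\Z$ or $\Z_p$ \emph{admissible} if it is isomorphic to one of the form $\lambda_v\otimes\mat\chi*01$.

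The representation $\rho_0\bmod p^N$ is admissible at every $v\in S$. At $\ell$, this is because it is unramified and Frobenius has the eigenvalues $1\equiv-\ell$ and $-1$. The character $\chi\bmod p$ is nontrivial on $G_v$, so $\bar\rho$ has a unique line on which $G_v$ acts by $\lambda_v\chi$. Let $\fn_v\simeq\F_p(1)$ be the space of the elements of $\fg$ with image in this line. Then $\fn_p=\fn$, while
\begin{equation}\label{split}
\fg=\fn\oplus\fg^{G_\ell}\oplus\fn_\ell
\end{equation}
as a $G_\ell$-module. Let $\mathcal L_v$ be the image of $H^1(G_v,\fn_v)$ in $H^1(G_v,\fg)$. We use three properties.
\begin{itemize}
\item[(i)] An admissible representation modulo $p^j$ lifts to an admissible one modulo $p^{j+1}$. Indeed, $H^1(G_v,\mu_{p^j})=\Q_v^*/(\Q_v^*)^{p^j}$ by Kummer theory.
\item[(ii)] If $r$ is an admissible lift of $\bar\rho|_{G_v}$ modulo $p^{j+1}$ and the class of a cocycle $h$ is in $\mathcal L_v$, then $(1+p^jh)r$ is admissible. Indeed, up to conjugation we may assume that $h$ has values in $\fn_v$.
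\item[(iii)] $\dim\mathcal L_v-\dim\fg^{G_v}$ is $1$ for $v=p$ and $0$ for $v=\ell$. This follows from the cohomology sequence of $\fn_v\subset\fg$: we have $\fn_v^{G_v}=0$ and $\dim(\fg/\fn_v)^{G_v}=1$, and $\dim H^1(G_v,\fn_v)$ is $2$ for $v=p$ and $1$ for $v=\ell$.
\end{itemize}
Let $\Sel_S\subseteq H^1(G_S,\fg)$ and $\Sel_S^*\subseteq H^1(G_S,\fg(1))$ be the Selmer groups defined by the $\mathcal L_v$ and by their orthogonal complements under local duality. Since there are no global invariants, the Greenberg--Wiles formula \cite[(8.7.9)]{NSW} reads
\begin{equation}\label{GW}
\dim\Sel_S-\dim\Sel_S^*=\sum_{v\in S}\bigl(\dim\mathcal L_v-\dim\fg^{G_v}\bigr)-\dim\fg^{\iota}=0.
\end{equation}

\medskip
{\bf Choice of $S$.} We show that $S$ can be enlarged so that both Selmer groups vanish. Suppose that they do not, and let $h$ and $\psi$ be cocycles representing nonzero classes in $\Sel_S$ and $\Sel_S^*$. Then $h(G_F)$ and $\psi(G_F)$ are submodules of $\fg$ and $\fg(1)$.

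We claim that $h(G_F)\supseteq\fb$. Otherwise $h(G_F)\subseteq\fn$, and the image of $h$ in $H^1(G_S,\fg/\fn)$ is inflated from $\Gamma$. This image is trivial on $G_p$, and $G_p$ surjects onto $\Gamma$, so it is zero. Thus $h$ comes from $H^1(G_S,\fn)$, which is spanned by the Kummer classes of the primes in $S$. By \eqref{split}, the local condition at $\ell$ forces the coefficient of each $\ell$ to vanish. The Kummer class of $p$ maps to zero in $H^1(G_S,\fg)$, as it is proportional to the coboundary of $\mat100{-1}\in\fg$. So the class of $h$ is zero, a contradiction.

We also claim that $\psi(G_F)\supseteq\fn(1)$. Otherwise $\psi(G_F)=0$, and $\psi$ is inflated from $\Gamma$. The local condition at $p$ says that the image of $\psi$ in $H^1(G_p,(\fg/\fb)(1))$ is zero. As before, its image in $H^1(\Gamma,(\fg/\fb)(1))$ is then zero, so $\psi$ comes from $H^1(\Gamma,\fb(1))$. By \eqref{HGamma} this space has dimension at most $1$. The connecting map from $H^0(\Gamma,(\fg/\fb)(1))=\F_p$ to it is injective, and so surjective. Hence the class of $\psi$ is zero, again a contradiction.

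A group is not the union of two proper subgroups. So there is $\sigma\in G_F$ such that the diagonal of $h(\sigma)$ and the upper right entry of $\psi(\sigma)$ are both nonzero. By Chebotarev's theorem, choose a prime $\ell\notin S$ with Frobenius $\sigma\iota$ in the finite extension of $F$ cut out by $h$ and $\psi$. Then $\ell\equiv-1\pmod{p^N}$, and $\fn_\ell$ consists of the strictly lower triangular matrices. The element $(\sigma\iota)^2$ acts trivially on $\fg$ and on $\fg(1)$, and
\[
h\bigl((\sigma\iota)^2\bigr)=(1+\iota)h(\sigma),\qquad\psi\bigl((\sigma\iota)^2\bigr)=(1+\iota)\psi(\sigma).
\]
Now $\iota$ fixes the diagonal matrices in $\fg$, and it fixes $\fn(1)$ in $\fg(1)$. So, in the decomposition \eqref{split}, $h|_{G_\ell}$ has a nonzero component in $H^1(G_\ell,\fg^{G_\ell})$, and $\psi|_{G_\ell}$ has a nonzero component in $H^1(G_\ell,\fn(1))$. Since $\fn(1)$ is dual to $\fn_\ell$, we obtain $h|_{G_\ell}\notin\mathcal L_\ell$ and $\psi|_{G_\ell}\notin\mathcal L_\ell^\perp$.

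Let $\Sel'\supseteq\Sel_S$ be the Selmer group with the same conditions on $S$ and with the condition $H^1_{\rm ur}(G_\ell,\fg)\oplus\mathcal L_\ell$ at $\ell$. Its dual Selmer group is contained in $\Sel_S^*$ and does not contain $\psi$. The Greenberg--Wiles formula gives
\[
\dim\Sel'\leq(\dim\Sel_S^*-1)+1=\dim\Sel_S.
\]
So $\Sel_{S\cup\{\ell\}}\subseteq\Sel'=\Sel_S$, and the inclusion is strict because $h|_{G_\ell}\notin\mathcal L_\ell$. After finitely many steps we reach a set $S$ with $\Sel_S=0$. By \eqref{GW}, also $\Sel_S^*=0$.

\medskip
{\bf Lifting and modularity.} By Poitou--Tate duality, the vanishing of $\Sel_S^*$ implies that
\[
H^2(G_S,\fg)\to\bigoplus_{v\in S}H^2(G_v,\fg)\quad\text{and}\quad H^1(G_S,\fg)\to\bigoplus_{v\in S}H^1(G_v,\fg)/\mathcal L_v
\]
are respectively injective and surjective. Consider a lift of $\bar\rho$ to a representation of $G_S$ modulo $p^j$, with determinant $\chi$ and admissible on $S$. By (i) and the injectivity, it lifts modulo $p^{j+1}$ with determinant $\chi$. By (i), (ii) and the surjectivity, the lift can be chosen admissible on $S$. Starting from $\rho_0\bmod p^N$, we obtain $\rho\colon G_S\to\GL_2(\Z_p)$ with determinant $\chi$, admissible on $S$, and congruent to $\rho_0$ modulo $p^N$.

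The representation $\rho$ is irreducible over $\overline\Q_p$. Otherwise its two constituents would be unramified outside $p$, and one of them would be unramified at $p$ too, hence trivial. But at a prime $\ell\in S\setminus\{p\}$ the eigenvalues of Frobenius are $-\ell$ and $-1$.

Skinner and Wiles \cite[Introduction]{SW} prove the following, for odd $p$. A continuous irreducible two-dimensional $p$-adic representation of $G_\Q$ with determinant $\chi$ comes from a newform if it is unramified almost everywhere, its restriction to inertia at $p$ has the form $\mat**01$, and its residual semisimplification is $1\oplus\phi$ with $\phi|_{G_p}\neq1$. So $\rho$ comes from a newform, necessarily of weight $2$ and trivial character. Its coefficient field $E_0$ is totally real. It is generated by traces of Frobenius, so its completion at the relevant prime $\PP_0$ is $\Q_p$. We take for $\A_0$ the abelian variety attached to this newform by Shimura.
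\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{converse}]
We first find a variety $\A_0/k$ with real multiplication by a field $E_0$, a prime $\PP_0$ with completion $\Q_p$, an integer $w\geq1$, and a basis of $V_{\PP_0}(\A_0)$, with the following property.
\begin{itemize}
\item[$(*)$] The image of $G_k$ lies in $1+p^wM_2(\Z_p)$. Every element of the set $L$ of Lemma \ref{lattice} has $x_{22}=0$, and $L$ contains $\mat0100$ and a matrix with nonzero first column.
\end{itemize}

Suppose that $p\geq5$. Since $\zeta_p\in k$, we have $\chi(G_k)=1+p^w\Z_p$ with $w\geq1$. The group $\rho_0(G_k)$ is open in $\rho_0(G_\Q)$. So it is topologically generated by an element with eigenvalues $1+p^w$ and $1$, together with a nontrivial unipotent element. By diagonalizing the first and rescaling the second, we find an upper triangular $\gamma\in\GL_2(\Q_p)$ with
\[
\gamma\rho_0(G_k)\gamma^{-1}=\left\{\begin{pmatrix}1+p^wx&p^wy\\0&1\end{pmatrix}:x,y\in\Z_p\right\}.
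\]
Apply Proposition \ref{lift} with $N$ so large that $p^N\gamma M_2(\Z_p)\gamma^{-1}\subseteq p^{w+1}M_2(\Z_p)$. Then $\gamma\rho\gamma^{-1}$ satisfies $(*)$, with $L=\{\mat xy00:x,y\in\F_p\}$.

Suppose that $p\in\{2,3\}$. The fine moduli space $Y_1(p^2)$ is an open subset of $\mathbb P^1_\Q$. The geometric monodromy group of the $p^3$-torsion of its universal curve is the stabilizer in $\SL_2(\Z/p^3\Z)$ of the marked point of order $p^2$. By Hilbert's irreducibility theorem, some fibre $\A_0/k$ has a Galois image modulo $p^3$ that contains this group. Choose a basis $(e_1,e_2)$ of $T_p(\A_0)$ such that $e_2$ reduces to the marked point. In the bases $(e_1,e_2)$ and $(pe_1,e_2)$, an element of $G_k$ acts respectively by
\[
\begin{pmatrix}1+pa&p^2b\\c&1+p^2d\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1+pa&pb\\pc&1+p^2d\end{pmatrix},
\]
with $a,b,c,d\in\Z_p$. Here we used that the determinant is $1$ modulo $p$. In the first basis the matrices $\mat1{p^2}01$ and $\mat1011$ occur modulo $p^3$. So in the second basis $L$ contains $\mat0100$ and $\mat0010$, and $(*)$ holds with $w=1$ and $E_0=\Q$.

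By weak approximation, there is a totally real cubic extension $E/E_0$ in which $\PP_0$ is inert. Let $\PP$ be the prime above $\PP_0$, and let $\theta\in\OO_\PP$ have residue of degree $3$ over $\F_p$. For $X\in L\setminus\{0\}$ the element $\beta(X)=x_{12}+\theta x_{11}-\theta^2x_{21}$ is a unit, so condition (1) of Lemma \ref{lattice} holds. If $\alpha=\lambda\beta$ on $L$, the matrix $\mat0100$ gives $\lambda=0$. But $\alpha$ does not vanish on a matrix with nonzero first column. So condition (2) holds too, and Lemmas \ref{lattice}, \ref{realize} and \ref{cheb} give the required variety over $k$.
\end{proof}

\section{Proof of Corollary \ref{corQM}}\label{secQM}

Put $W=\A[p^\infty]$ and $\Lambda_p=\Lambda\otimes\Z_p$. The actions of $\Lambda_p$ and $G_k$ on $W$ commute.

Suppose that $p\mid\Delta$. Then $\Lambda_p$ is the maximal order of a division algebra, and $T_p(\A)$ is free of rank $1$ over it. The proper $\Lambda_p$-submodules of $W$ are the kernels of the powers of a uniformizer. So the submodules $W^g$, for $g\in G_k$, have a smallest member, which is equal to $W^{G_k}$. Lemma \ref{cheb} gives the result.

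Suppose that $p\nmid\Delta$. Then $\Lambda_p$ is an Eichler order in $M_2(\Q_p)$, so it contains an idempotent $e$ of rank $1$. The Galois module $T_p(\A)$ is the direct sum of $eT_p(\A)$ and $(1-e)T_p(\A)$. Both are isomorphic to lattices in the same two-dimensional representation $V_0$ over $\Q_p$. For odd $p$ we apply Corollary \ref{local}(b) to each summand.

For $p=2$, choose a real quadratic field $E$ in the quaternion algebra, which is possible because the algebra is indefinite. Then $V_2(\A)\simeq V_0\otimes_\Q E$, so $\det V_0=\chi$ by Lemma \ref{determinant}. Since $i\in k$, Corollary \ref{local}(c) applies to each summand. \qed

\end{document}
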